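\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sect}[1]{\bigskip\noindent{\sf #1}\par\nopagebreak\medskip}
\begin{document}

\noindent {\large \bf A product rule and separation of variables\\
on the quantum complex vector space}
\vskip 20 pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iorgov and Klimyk proved that the algebra $\A$ of polynomials in the
quantum coordinates $z_i,w_i$, $i=1,\dots,n$, is isomorphic to
$\C[Q]\otimes\Ha$, where $Q$ is the squared $q$-radius and $\Ha$ is the
kernel of the $q$-Laplace operator $\Delta_q$. A short proof is given,
for every $n$ and every $q$ that is not a root of unity. It starts from
the definitions and uses no $R$-matrices, no exchange relations between
derivatives and coordinates, and no counting of dimensions. Its main
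step is a rule for differentiating a product $Qp$, which is checked on
the powers of one coordinate. The same rule shows that $\Delta_q$
commutes with $U_q({\rm gl}_n)$. The harmonic projector and the dual
pair $(U_q({\rm sl}_2),U_q({\rm gl}_n))$ are recovered as consequences.
\end{abstract}

\sect{I. INTRODUCTION}

A polynomial in $z_1,\dots,z_n,\bar z_1,\dots,\bar z_n$ has a unique
expansion $\sum_j r^{2j}h_j$, where $r$ is the radius in $\C^n$ and the
$h_j$ are harmonic. This separation of the radial variable underlies the
theory of spherical harmonics. A standard proof rests on the fact that
the Laplace operator and multiplication by $r^2$ generate the Lie
algebra ${\rm sl}_2$ (see Ref.~1).

On the quantum complex vector space the coordinates do not commute, and
the Laplace operator is replaced by
$\Delta_q=\sum_i\partial_i\bar\partial_i$, where $\partial_i$ and
$\bar\partial_i$ are $q$-derivatives. The separation theorem for this
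operator is due to Iorgov and Klimyk (Theorem~1 of Ref.~2). They compute
the commutator of $\Delta_q$ with the squared $q$-radius $Q$ from four
families of exchange relations between derivatives and coordinates.
These relations belong to the covariant calculus of Ref.~3. They involve
the $R$-matrix, its inverse and an auxiliary matrix, and are contracted
in sums over as many as eight indices. A divisibility argument and a
count of dimensions then give the theorem.

Decompositions of the same type were obtained by Noumi, Umeda and
Wakayama${}^4$ for a $q$-analogue of the pair $({\rm sl}_2,{\rm o}_n)$,
and by Futorny, K\v{r}i\v{z}ka and Zhang${}^5$ for the pair
$(U_q({\rm sl}_2),U_q({\rm sl}_n))$. The approach of Ref.~5 is through
$q$-difference operators on commutative polynomials. To put
$\sum_i\partial_i\bar\partial_i$ into such a form, one must first write
both derivatives in a common basis. This is a real obstacle, since
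$\partial_i$ is defined on monomials with the $z$'s on the left, and
$\bar\partial_i$ on monomials with the $w$'s on the left.

Our purpose is to prove the theorem without converting either derivative
to the other ordering. The element $Q$ is central, so it can be inserted
between the $z$-part and the $w$-part of a monomial. It is a combination
of the $z_jw_j$ and also of the $w_jz_j$, so the insertion respects
either ordering. Differentiation of $Qp$ then becomes a calculation with
powers of one coordinate (Lemma~3). A symmetry of the algebra transfers
the result from $\partial_i$ to $\bar\partial_i$, and the commutator
follows in three lines.

The statements about $\Delta_q$ proved below are those of Ref.~2; what we
contribute is their derivation. The partial radii $Q_i$ and their
commutation rules come from Ref.~6, and the symmetry in Lemma~1 was noted
in Ref.~3. Product rules resembling Lemma~3 are familiar from the
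$R$-matrix calculus on the quantum Euclidean space (see Ref.~7). The
induction in Sec.~V is the classical ${\rm sl}_2$ argument. The proof of
the theorem occupies Secs.~II--V. The only fact it takes from the
literature is the existence of the two monomial bases, without which the
derivatives are not defined. Section~VI contains further consequences.
The explicit zonal and associated harmonics of Ref.~2 are not considered.

Throughout, $n\ge1$ and $q$ is a nonzero complex number which is not a
root of unity. The $q$-numbers $[a]=(q^a-q^{-a})/(q-q^{-1})$ are
therefore nonzero for $a=1,2,\dots$. They do not change under
$q\to q^{-1}$, and
\[
[a+b]=q^b[a]+q^{-a}[b]. \tag{1}
\]

\sect{II. THE QUANTUM VECTOR SPACE AND ITS SYMMETRY}

Let $\A$ be the algebra with generators $z_1,\dots,z_n,w_1,\dots,w_n$
and relations
\[
z_iz_j=qz_jz_i,\quad w_iw_j=q^{-1}w_jw_i\quad (i<j),\qquad
w_jz_i=qz_iw_j\quad (i\ne j), \tag{2}
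\]
\[
w_iz_i=Q_i-q^2Q_{i-1},\qquad\mbox{where}\quad
Q_i=z_1w_1+\cdots+z_iw_i,\quad Q_0=0. \tag{3}
\]
The {\it squared $q$-radius} is $Q=Q_n$. Write
$z^a=z_1^{a_1}\cdots z_n^{a_n}$ and $w^b=w_1^{b_1}\cdots w_n^{b_n}$.
Each of the families $\{z^aw^b\}$ and $\{w^bz^a\}$ is a basis of $\A$
(see Ref.~6). We denote by $\A_{m,m'}$ the subspace of elements of degree
$m$ in the $z$'s and $m'$ in the $w$'s, and by $\A_w$ the subalgebra
generated by the $w$'s.

\medskip
{\it Lemma 1: The elements $\tilde z_i=w_i$ and
$\tilde w_i=q^{2(n-i)}z_i$ satisfy (2) and (3) with $q^{-1}$ in place of
$q$, and $\sum_i\tilde z_i\tilde w_i=Q$.}

{\it Proof:} Relations (2) are immediate. By (3), the sum
$\tilde Q_i=\sum_{j\le i}q^{2(n-j)}w_jz_j$ telescopes to
$q^{2(n-i)}Q_i$. Hence $\tilde Q_n=Q$ and
$\tilde w_i\tilde z_i=q^{2(n-i)}(Q_i-Q_{i-1})
=\tilde Q_i-q^{-2}\tilde Q_{i-1}$. \hfill$\square$

\sect{III. $q$-DERIVATIVES ON THE ALGEBRA $\A$}

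The derivatives of Ref.~2, formulas (10) and (11), act on the two bases
by
\[
\begin{aligned}
\partial_i(z^aw^b)&=q^{a_{i+1}+\cdots+a_n}[a_i]\,z^{a-\epsilon_i}w^b,\\
\bar\partial_i(w^bz^a)&=q^{-b_{i+1}-\cdots-b_n}[b_i]\,w^{b-\epsilon_i}z^a,
\end{aligned} \tag{4}
\]
where $\epsilon_i$ is the $i$th unit vector. The power of $q$ disappears
when $z_i$ is written after the other $z$'s. That is, by (2),
\[
\partial_i(uz_i^kv)=[k]\,uz_i^{k-1}v \tag{5}
\]
if $u$ is a monomial in the $z_j$, $j\ne i$, and $v\in\A_w$.

By Lemma~1, $\A$ is also the algebra (2), (3) with parameter $q^{-1}$
and generators $\tilde z_i,\tilde w_i$. By (4), the operator
$\partial_i$ of this second presentation is $\bar\partial_i$. Thus an
identity proved for all $q$ stays valid under the substitution
\[
q\to q^{-1},\quad z_i\to w_i,\quad w_i\to\tilde w_i,\quad
\partial_i\to\bar\partial_i,\quad m\leftrightarrow m',\quad Q\to Q.
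\]
We indicate its use by the words ``by symmetry''.

\medskip
{\it Lemma 2: For $p\in\A_{m,m'}$,}
\[
\sum_i w_i\bar\partial_ip=[m']\,p,\qquad
\sum_i\partial_i(\tilde w_ip)=q^{n-1}[m+n]\,p. \tag{6}
\]

{\it Proof:} Put $\sigma_i(a)=\sum_{j>i}a_j-\sum_{j<i}a_j$. Repeated use
of (1) gives
\[
\sum_iq^{\sigma_i(a)}[a_i]=[a_1+\cdots+a_n].
\]
For $p=z^aw^b$, formulas (2) and (4) give
\[
z_i\partial_ip=q^{\sigma_i(a)}[a_i]\,p,\qquad
\partial_i(\tilde w_ip)=q^{2(n-i)+\sigma_i(a)}[a_i+1]\,p
=q^{n-1+\sigma_i(c)}[c_i]\,p,
\]
where $c=(a_1+1,\dots,a_n+1)$. Summing over $i$, we obtain
$\sum_iz_i\partial_ip=[m]p$ and the second formula in (6). The first
formula follows by symmetry. \hfill$\square$

\sect{IV. THE PRODUCT RULE AND THE $q$-LAPLACE OPERATOR}

Fix $i$ and split $Q=L+M+R$, where $L=Q_{i-1}$, $M=z_iw_i$ and
$R=Q-Q_i$. From (2) and (3),
\[
Lz_i=q^2z_iL,\qquad Mz_i=z_i\bigl(M+(1-q^2)L\bigr),\qquad Rz_i=z_iR.
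\]
So $z_i$ commutes with $Q_i=L+M$ and with $Q$. By symmetry $w_i$ also
commutes with $Q$, and therefore $Q$ {\it is central}. Moreover, for
$k\ge1$,
\[
w_iz_i^k=(Q_i-q^2L)z_i^{k-1}=z_i^{k-1}(Q_i-q^{2k}L). \tag{7}
\]

{\it Lemma 3 (product rule): For $p\in\A_{m,m'}$,}
\[
\partial_i(Qp)=q\,Q\,\partial_ip+q^{-m}w_ip,\qquad
\bar\partial_i(Qp)=q^{-1}Q\,\bar\partial_ip+q^{m'}\tilde w_ip. \tag{8}
\]

{\it Proof:} By symmetry it is enough to prove the first formula. We may
take $p=uz_i^kv$ as in (5), with $u$ of degree $m-k$. Then
\[
Qp=uz_i^kQv=\sum_juz_i^kz_j\,w_jv,
\]
and in every term the $z$'s precede the $w$'s. If $k=0$, then
$\partial_ip=0$ and $\partial_i(Qp)=uw_iv=q^{-m}w_ip$, as required.

Let $k\ge1$. In the term with $j\ne i$, move $z_j$ to the left of
$z_i^k$, apply (5), and move $z_j$ back past $z_i^{k-1}$. The two moves
leave the factor $q^{-1}$ if $j<i$ and the factor $q$ if $j>i$. Hence
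\begin{align*}
\partial_i(Qp)&=uz_i^{k-1}\bigl(q^{-1}[k]L+[k+1]M+q[k]R\bigr)v,\\
qQ\,\partial_ip&=uz_i^{k-1}\bigl(q[k]L+q[k]M+q[k]R\bigr)v.
\end{align*}
Since $(q^{-1}-q)[k]=q^{-k}-q^k$ and $[k+1]-q[k]=q^{-k}$, the difference
is, by (7) and (2),
\[
q^{-k}uz_i^{k-1}(Q_i-q^{2k}L)v=q^{-k}uw_iz_i^kv=q^{-m}w_ip.
\tag*{$\square$}
\]

The {\it $q$-Laplace operator} is
$\Delta_q=\sum_i\partial_i\bar\partial_i$. It maps $\A_{m,m'}$ into
$\A_{m-1,m'-1}$, where a space with a negative index is zero.

\medskip
{\it Proposition 1: For $p\in\A_{m,m'}$ and $k\ge1$,}
\[
\Delta_q(Q^kp)=Q^k\Delta_qp+q^{n-1}[k][m+m'+n+k-1]\,Q^{k-1}p. \tag{9}
\]

{\it Proof:} Applying both rules (8), and then (6) and (1), we find
\begin{align*}
\Delta_q(Qp)&=\sum_i\partial_i\bigl(q^{-1}Q\,\bar\partial_ip
   +q^{m'}\tilde w_ip\bigr)\\
&=Q\Delta_qp+q^{-m-1}[m']\,p+q^{m'+n-1}[m+n]\,p\\
&=Q\Delta_qp+q^{n-1}[m+m'+n]\,p.
\end{align*}
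Now iterate, using $[s]+[s+2]+\cdots+[s+2k-2]=[k][s+k-1]$.
\hfill$\square$

\sect{V. $q$-HARMONIC POLYNOMIALS}

Let $\Ha=\ker\Delta_q$ and $\Ha_{m,m'}=\Ha\cap\A_{m,m'}$. Since
$\Delta_q$ is homogeneous, $\Ha=\bigoplus_{m,m'}\Ha_{m,m'}$. We write
$\hat Q$ for multiplication by $Q$.

\medskip
{\bf Theorem 1:} {\it Multiplication is a linear isomorphism
$\C[Q]\otimes\Ha\to\A$. More precisely, $\hat Q$ is injective, and for
all $m,m'\ge0$,}
\[
\A_{m,m'}=\Ha_{m,m'}\oplus Q\A_{m-1,m'-1}
=\bigoplus_{j=0}^{\min(m,m')}Q^j\Ha_{m-j,m'-j}. \tag{10}
\]

{\it Proof:} We use induction on $\min(m,m')$. If it is zero, then
$\Delta_q$ vanishes on $\A_{m,m'}$ and (10) holds. Suppose (10) holds for
$(m,m')$. By (9), the operator $\Delta_q\hat Q$ acts on the summand
$Q^j\Ha_{m-j,m'-j}$ as the scalar
\[
q^{n-1}[j+1][m+m'+n-j]\ne0.
\]
It is therefore invertible on $\A_{m,m'}$. In particular, $\hat Q$ is
injective on this space. Also, for every $p\in\A_{m+1,m'+1}$ there is
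exactly one $r\in\A_{m,m'}$ such that $p-Qr$ is $q$-harmonic, namely
$r=(\Delta_q\hat Q)^{-1}\Delta_qp$. These two facts give (10) for
$(m+1,m'+1)$.

Summing (10) over $m,m'$ gives $\A=\bigoplus_{j\ge0}Q^j\Ha$. Since
$\hat Q$ is injective, this is the asserted isomorphism.
\hfill$\square$

\medskip
{\it Remark:} In Ref.~2 the operator $\Delta_q$ is also written as
$\sum_iq^{2(i-1)}\bar\partial_i\partial_i$. We have not used the equality
of the two expressions. The second one is $q^{2(n-1)}$ times the Laplace
operator of the presentation in Lemma~1, so the theorem is proved
whichever is taken as the definition.

\medskip
{\it Corollary 1: Restriction to the quantum sphere, that is, the map
$\Ha\to\A/(Q-1)\A$, is bijective.}

{\it Proof:} The isomorphism of Theorem~1 carries
$(Q-1)\C[Q]\otimes\Ha$ onto $(Q-1)\A$. \hfill$\square$

\medskip
{\it Corollary 2: The projector of $\A_{m,m'}$ onto $\Ha_{m,m'}$ along
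$Q\A_{m-1,m'-1}$ is}
\[
{\sf H}_{m,m'}=\sum_{k=0}^{\min(m,m')}\alpha_k\hat Q^k\Delta_q^k,\qquad
\alpha_k=\prod_{j=1}^k\frac{-q^{1-n}}{[j][m+m'+n-j-1]}.
\]

{\it Proof:} Since $\alpha_0=1$, we have
$p-{\sf H}_{m,m'}p\in Q\A_{m-1,m'-1}$. By (9), for $k\ge1$,
\[
\alpha_k\Delta_q(Q^k\Delta_q^kp)
=\alpha_kQ^k\Delta_q^{k+1}p-\alpha_{k-1}Q^{k-1}\Delta_q^kp.
\]
Thus $\Delta_q{\sf H}_{m,m'}p$ telescopes to a term containing
$\Delta_q^{\min(m,m')+1}p=0$. \hfill$\square$

\sect{VI. THE DUAL PAIR $(U_q({\rm sl}_2),U_q({\rm gl}_n))$}

This section is not needed for Theorem~1. It shows that the product rule
also accounts for the representation theory of $\Ha$. Let $n\ge2$. The
algebra $\A$ is a module algebra over $U_q({\rm gl}_n)$ (see Ref.~6),
with
\[
k_iz_j=q^{\delta_{ij}}z_j,\quad k_iw_j=q^{-\delta_{ij}}w_j,\quad
e_iz_{i+1}=z_i,\quad f_iz_i=z_{i+1},
\]
\[
e_iw_i=-q^{-1}w_{i+1},\qquad f_iw_{i+1}=-qw_i.
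\]
The elements $e_i,f_i$ annihilate the remaining generators. The $k_i$
are grouplike, and the coproduct of $X=e_i,f_i$ is
$X\otimes K_i^{-1/2}+K_i^{1/2}\otimes X$, where $K_i=k_ik_{i+1}^{-1}$.

The element $Q$ is invariant. Indeed, $e_i$ sends $z_iw_i$ and
$z_{i+1}w_{i+1}$ to $\mp q^{-1/2}z_iw_{i+1}$, while $f_i$ sends them to
$\pm q^{1/2}z_{i+1}w_i$.

Put $V=\A_{1,0}$ and $W=\A_{0,1}$. Multiplication identifies the modules
$\A_{m,0}\otimes\A_{0,m'}$ and $\A_{m,m'}$, so the tensor
$\sum_jz_j\otimes w_j$ is invariant. For the matrix representations
$\rho,\rho'$ on $V,W$ this reads
$\sum\rho(X_{(1)})\rho'(X_{(2)})^t=\varepsilon(X)I$, where $\varepsilon$
is the counit. Hence $\rho'(X)^t=\rho(S(X))$, where $S$ is the antipode.
Thus $W$ is dual to $V$, and the contraction
$w_j\otimes z_l\mapsto\delta_{jl}$ is a module map.

\medskip
{\it Proposition 2: The operators $\hat Q$ and $\Delta_q$ commute with
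$U_q({\rm gl}_n)$.}

{\it Proof:} For $\hat Q$ this is the invariance of $Q$. We claim that
$D:w_i\otimes p\mapsto\partial_ip$ is a module map $W\otimes\A\to\A$.
Since $\partial_i(pv)=(\partial_ip)v$ for $v\in\A_w$, it suffices to
check this on $W\otimes\A_{m,0}$. For $m=0$ the map is zero. If the claim
holds for $m$, then by (8) the map
\[
w_i\otimes p\ \mapsto\ qQ\,\partial_ip+q^{-m}w_ip
=\sum_j\partial_i(pz_j)\,w_j
\]
is a module map $W\otimes\A_{m,0}\to\A_{m,1}\simeq\A_{m,0}\otimes W$.
Tensoring on the right with $V$ and contracting, we see that
$w_i\otimes p\otimes z_l\mapsto\partial_i(pz_l)$ is a module map. As
$\A_{m,0}\otimes V\to\A_{m+1,0}$ is onto, the claim holds for $m+1$.

Of the action we have used only that $\A$ is a bigraded module algebra
in which $Q$ is invariant. So, by symmetry, the map
$\bar D:\tilde w_i\otimes p\mapsto\bar\partial_ip$ is a module map and
the tensor $\sum_iw_i\otimes\tilde w_i$ is invariant. It remains to note
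that
\[
\Delta_qp=D\,({\rm id}\otimes\bar D)
\Bigl(\sum_iw_i\otimes\tilde w_i\otimes p\Bigr). \tag*{$\square$}
\]

{\it Proposition 3: The representation $T_{m,m'}$ of $U_q({\rm gl}_n)$ on
$\Ha_{m,m'}$ is irreducible, with highest weight $(m,0,\dots,0,-m')$.}

{\it Proof:} The vector $z_1^mw_n^{m'}$ has this weight and is
annihilated by all $e_i$. It is a multiple of $w_n^{m'}z_1^m$, so by (4)
each $\partial_i\bar\partial_i$ annihilates it. Hence the irreducible
module with this highest weight is a subquotient of $\Ha_{m,m'}$. For $q$
not a root of unity, the dimension of an irreducible module with dominant
integral highest weight is given by Weyl's classical formula (Ref.~8,
Chap.~7). Here that formula gives
\[
\frac{m+m'+n-1}{n-1}\binom{m+n-2}{m}\binom{m'+n-2}{m'}
=\dim\A_{m,m'}-\dim\A_{m-1,m'-1},
\]
which is $\dim\Ha_{m,m'}$ by Theorem~1. \hfill$\square$

\medskip
Finally, let $E=q^{1-n}\hat Q$ and $F=-\Delta_q$, and let $K$ act on
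$\A_{m,m'}$ as $q^{m+m'+n}$. By (9) with $k=1$,
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}}.
\]
This is an action of $U_q({\rm sl}_2)$, and by Proposition~2 it commutes
with that of $U_q({\rm gl}_n)$. For $0\ne h\in\Ha_{m,m'}$, the vectors
$Q^jh$ have distinct $K$-eigenvalues, and $E$ and $F$ connect consecutive
ones with nonzero coefficients. They therefore span the irreducible
module $D_{m+m'+n}$ with lowest $K$-eigenvalue $q^{m+m'+n}$. Theorem~1
and Proposition~3 now yield the decomposition
\[
\A\simeq\bigoplus_{m,m'\ge0}D_{m+m'+n}\otimes T_{m,m'}
\]
under $U_q({\rm sl}_2)\otimes U_q({\rm gl}_n)$.

\bigskip\bigskip

\noindent ${}^1$R. Howe and E. C. Tan, {\it Non-Abelian Harmonic
Analysis} (Springer, New York, 1992).

\noindent ${}^2$N. Z. Iorgov and A. U. Klimyk, {\it A Laplace operator
and harmonics on the quantum complex vector space}, arXiv:math/0207244.

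\noindent ${}^3$C.-S. Chu, P.-M. Ho, and B. Zumino, {\it Geometry of the
quantum complex projective space $CP_q(N)$}, arXiv:q-alg/9510021,
Sec.~2.1.

\noindent ${}^4$M. Noumi, T. Umeda, and M. Wakayama, Compositio Math.
{\bf 104}, 227 (1996).

\noindent ${}^5$V. Futorny, L. K\v{r}i\v{z}ka, and J. Zhang, {\it Quantum
Howe duality and invariant polynomials}, arXiv:1712.03006.

\noindent ${}^6$M. Noumi, H. Yamada, and K. Mimachi, Japan. J. Math.
{\bf 19}, 31 (1993).

\noindent ${}^7$O. Ogievetsky and B. Zumino, Lett. Math. Phys. {\bf 25},
121 (1992).

\noindent ${}^8$A. Klimyk and K. Schm\"udgen, {\it Quantum Groups and
Their Representations} (Springer, Berlin, 1997).

\end{document}
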